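# Skein recursions exist for every outer toric brane, and for no knot with nontrivial Alexander polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ekholm and Shende found elements of the HOMFLYPT skein algebra of the torus that annihilate the partition functions of a toric brane in $\mathbb C^3$ or the conifold, and of the unknot conormal. We prove that such a recursion exists for an outer brane in every smooth semi-projective toric Calabi–Yau threefold, with compact divisors allowed. For knots we prove a converse: if the Alexander polynomial is not $1$, then no skein recursion exists.

## 1. Introduction

Let $\mathrm{Sk}$ be the HOMFLYPT skein algebra of the torus, with variables $q^{1/2}$ and $a_L$. It acts on formal series $\Psi=\sum_\lambda\psi_\lambda W_\lambda$ in the skein of the solid torus. A *skein recursion* for $\Psi$ is a nonzero $A\in\mathrm{Sk}$ with $A\Psi=0$. Thus $A$ is a finite combination of links. Scalars may lie in any field containing $\mathbb C(q^{1/2},a_L)$ and the parameters of the problem.

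### Previous results

Ekholm and Shende [ES1] found, up to normalization, the recursions
$$\bigcirc-P_{1,0}-a_LP_{0,1},\qquad \bigcirc-P_{1,0}-a_LP_{0,1}+QP_{1,1}.\tag{1}$$
The first is for a toric brane in $\mathbb C^3$. The second is for the conifold, or equivalently for the unknot.

Recursions were later found for the Hopf link [ELN] and for three branes in $\mathbb C^3$ [ELS]. The best result I know for a single toric brane is that of Hu and Shende [HS]. It treats strip geometries, which contain no compact surface.

For a zero-framed knot $K$ with colored HOMFLYPT invariants $H_\lambda(K;a,q)$, put
$$\Psi_K=\sum_\lambda H_\lambda(K;a,q)\,W_\lambda .$$
Up to conventions, this is the skein-valued curve count of the conormal of $K$ [ES2]. If the number of rows of $\lambda$ is bounded, then $H_\lambda(K)$ is $q$-holonomic [GLL].

It was proposed in [ES1, §3] and [ELN] to obtain skein recursions for general knots by eliminating Reeb chords of degree zero. As noted in [ELS], no general elimination theory is available. To my knowledge, existence was undecided for every nontrivial knot, and for every toric threefold containing a compact surface.

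### New results

**Theorem A.** *Let $X$ be any smooth semi-projective toric Calabi–Yau threefold. Let $\Psi_X$ be the topological vertex partition function of a brane on any outer leg, in any framing. Then $\Psi_X$ satisfies a skein recursion.*

*More precisely, $\Psi_X$ is annihilated by a nonzero left ideal $I_X\subset \mathrm{Sk}$, defined from the noncompact legs alone. For $\mathbb C^3$ and the conifold, $I_X$ contains the operators (1).*

The proof gives an explicit finite-dimensional subspace of $\mathrm{Sk}$ containing a recursion.

**Theorem B.** *If $\Delta_K\neq1$, then $\Psi_K$ satisfies no skein recursion. That is, $\Psi_K$ generates a free $\mathrm{Sk}$-module.*

The Alexander polynomial detects the unknot among fibered knots, which include torus knots, and among alternating knots. In these classes the theorem of [ES1] becomes an equivalence: **$\Psi_K$ satisfies a skein recursion if and only if $K$ is the unknot.** In particular, eliminating the Reeb chords cannot produce a nonzero operator even for the trefoil.

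**Corollary C.** *If $\Delta_K\ne1$, then the map from $\mathrm{Sk}$ to the HOMFLYPT skein module of the exterior of $K$ is injective over $\mathbb C(q^{1/2},a_L)$.*

**Scope.** In Theorem A, the series $\Psi_X$ is defined by the topological vertex [AKMV]. Its identification with the skein-valued curve count is known in the cases of [ES1, ELS, HS], and I do not prove it in general. I also do not claim that $I_X$ determines $\Psi_X$.

Theorem B does not cover nontrivial knots with $\Delta_K=1$. Covering them all would prove that the colored HOMFLYPT invariants detect the unknot.

Theorem A follows from the known quantum torus symmetry of the vertex and a dimension count. For Theorem B, we show that a recursion forces a relation among certain genus zero power series. We then prove that these series are independent.

## 2. The skein action

Write $\{k\}=q^{k/2}-q^{-k/2}$. Let $c(\square)$ be the content of a box, and put $\kappa(\lambda)=2\sum_{\square\in\lambda}c(\square)$. Let $F$ be the vector space with basis $|\lambda\rangle$ indexed by partitions.

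For $n>0$ put
$$E_{m,\pm n}|\lambda\rangle=\sum_\mu(-1)^{\mathrm{ht}}q^{m\bar c}\,|\mu\rangle .$$
Here $\mu$ is obtained from $\lambda$ by adding (sign $+$) or removing (sign $-$) a border strip of $n$ boxes. The strip has $\mathrm{ht}+1$ rows and mean content $\bar c$. For $m\ne0$ put
$$E_{m,0}|\lambda\rangle=\Big(\frac1{\{m\}}+\{m\}\sum_{\square\in\lambda}q^{mc(\square)}\Big)|\lambda\rangle .$$

These standard operators [OP, §2] satisfy
$$[E_x,E_y]=\{\det(x,y)\}E_{x+y}\quad(x+y\ne0),\qquad [E_{m,n},E_{-m,-n}]=-n.\tag{2}$$
Let $\tau|\lambda\rangle=(-1)^{|\lambda|}|\lambda^t\rangle$ and $\vartheta|\lambda\rangle=(-1)^{|\lambda|}q^{\kappa(\lambda)/2}|\lambda\rangle$. The definitions give
$$E_{m,n}^{\mathsf T}=E_{m,-n},\qquad \tau E_{m,n}\tau=-E_{-m,n},\qquad \vartheta E_{m,n}\vartheta^{-1}=(-1)^nE_{m+n,n}.\tag{3}$$

We use two results of Morton and Samuelson [MS].

* $\mathrm{Sk}$ is the enveloping algebra of the Lie algebra with basis $P_x$, $x\in\mathbb Z^2\setminus0$, and bracket $[P_x,P_y]=\{\det(x,y)\}P_{x+y}$.
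* The skein of the solid torus has a basis $W_{\lambda,\mu}$, with $W_{\lambda,\emptyset}=W_\lambda$. Under the identification $W_{\lambda,\mu}=|\lambda\rangle\otimes|\mu\rangle$, the action is
$$P_{m,n}=a_L^{m}\,E_{m,n}\otimes1+a_L^{-m}\,1\otimes E_{-m,-n}.\tag{4}$$

These matrices have finitely many nonzero entries in each row and column, so they act on formal series. The trivial loop is the scalar $\bigcirc=(a_L-a_L^{-1})/\{1\}$.

Fix any total order on $\mathbb Z^2\setminus 0$. By the PBW theorem, the products $P_{\mathbf x}=P_{x_1}\cdots P_{x_k}$ over *ordered words* $\mathbf x=(x_1\le\dots\le x_k)$ form a basis of $\mathrm{Sk}$.

Every nonzero vector of $\mathbb Z^2$ is obtained from $(\pm1,0)$ and $(0,\pm1)$ by repeatedly adding two linearly independent vectors. So the four corresponding elements generate $\mathrm{Sk}$.

**Framing is irrelevant.** For $\gamma\neq0$ and $f\in\mathbb Z$, multiply $W_{\lambda,\mu}$ by
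$$\gamma^{|\lambda|-|\mu|}\big(a_L^{|\lambda|+|\mu|}q^{(\kappa(\lambda)+\kappa(\mu))/2}\big)^f .$$
This conjugates $P_{m,n}$ to $\gamma^nP_{m+fn,n}$, which defines an automorphism of $\mathrm{Sk}$. So neither the framing nor a factor $\gamma^{|\lambda|}$ affects the existence of a recursion.

## 3. Proof of Theorem A

### The partition function

The toric diagram of $X$ is a planar trivalent graph with edge directions in a lattice $\Lambda\cong\mathbb Z^2$. Each half-edge $h$ has a primitive outgoing direction $v_h$. At each vertex the three directions sum to zero, and any two form a basis. Let $v_h^+$ be the next direction counterclockwise. Each bounded edge $e$ determines a curve class in $X$, with Novikov monomial $Q_e$.

Following [ELS], write the topological vertex $\mathcal C$ as
$$T=\sum(-1)^{|\lambda_1|+|\lambda_2|+|\lambda_3|}\,\mathcal C_{\lambda_1^t,\lambda_2^t,\lambda_3^t}\,|\lambda_1,\lambda_2,\lambda_3\rangle .$$
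In our notation, [ELS, Theorem 1] says that $T$ is the unique series with constant term $1$ that satisfies
$$\big(E^{(1)}_{1,0}-E^{(2)}_{-1,1}+E^{(3)}_{0,-1}\big)T=0,\qquad \big(E^{(1)}_{0,1}+E^{(2)}_{-1,0}-E^{(3)}_{1,-1}\big)T=0\tag{5}$$
and their cyclic permutations.

For a bounded edge $e$ with halves $h,h'$, define $f\in\mathbb Z$ by $v_h^++v_{h'}^+=-fv_h$. The propagator of $e$ is the bilinear form
$$\beta_e(|\lambda\rangle,|\lambda'\rangle)=\delta_{\lambda^t,\lambda'}\,(-1)^{(f+1)|\lambda|}q^{f\kappa(\lambda)/2}Q_e^{|\lambda|}.$$

Place $T$ at every vertex, with its slots in counterclockwise order, and contract with the propagators. This is the gluing rule of [AKMV]. It gives a tensor $Z$ over the Novikov ring, with one slot for each noncompact leg.

Let $b$ be the leg carrying the brane, and let $r$ be the number of other noncompact legs. With the slot of $b$ written first,
$$\Psi_X=\sum_\lambda Z_{\lambda,\emptyset,\dots,\emptyset}\,W_\lambda .$$
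Dividing by the closed partition function does not change the annihilator.

### The Ward identity

Around a bounded face of the diagram we have $\prod_e Q_e^{\langle x,v_e\rangle}=1$ for all $x\in\Lambda^*$, where the directions $v_e$ follow the boundary of the face. These are the linear equivalences among the toric curves in the corresponding compact surface.

We can therefore assign to each vertex $p$ a character $x\mapsto z_p^x$ of $\Lambda^*$ such that
$$z_{p'}^x=z_p^x\,Q_e^{\langle x,v_h\rangle}$$
whenever $e$ has halves $h$ at $p$ and $h'$ at $p'$. For a leg $h$, let $z_h$ be the character of its vertex. Normalize by $z_b=1$.

Put $\hat E_{m,n}=(-1)^{m+n}E_{m,n}$. For $x\in\Lambda^*\setminus0$, let $E^h_x$ be the operator $\hat E_{\langle x,v_h^+\rangle,\langle x,v_h\rangle}$ acting in slot $h$.

The following symmetry goes back to [ADKMV] and [AFS]. Vertex Ward identities are also combined with gluing in the work [GZ] on quantum curves. I include a proof in the present conventions.

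**Lemma 1.** *For all $x\ne0$ we have $\sum_h z_h^xE^h_xZ=0$, where $h$ runs over the noncompact legs.*

*Proof.* First take a single vertex. The equations (5) and their cyclic permutations give the claim when $(\langle x,v_i\rangle)_{i=1,2,3}$ is a permutation of $(0,1,-1)$. These six vectors include a basis of $\Lambda^*$ and its negative.

The three maps $x\mapsto(\langle x,v_h^+\rangle,\langle x,v_h\rangle)$ have the same determinant. So by (2), the claim for linearly independent $x,y$ implies it for $x+y$. Hence it holds for all $x\ne0$.

Now let $e$ have halves $h,h'$, and write $E^h_x=\hat E_{m,n}$. Then $E_x^{h'}=\hat E_{-m-fn,-n}$. In terms of the standard form $(\ ,\ )$ on $F$,
$$\beta_e(u,u')=\big(Q_e^{|\cdot|}\vartheta^fu,\ \tau u'\big).$$
By (3), we have $\vartheta\hat E_{m,n}\vartheta^{-1}=\hat E_{m+n,n}$ and $\hat E_{y}^{\mathsf T}\tau=-\tau\hat E_{-y}$. Therefore
$$\beta_e(E^h_xu,u')=-Q_e^{\langle x,v_h\rangle}\beta_e(u,E_x^{h'}u').$$

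Multiply the identity at each vertex $p$ by $z_p^x$, contract with the rest of the diagram, and sum over $p$. The sums are finite in each curve class. The two terms from each bounded edge cancel, leaving the claim. ∎

### The ideal $I_X$

Identify $\Lambda^*$ with $\mathbb Z^2$ by $x\mapsto(m,n)=(\langle x,v_b^+\rangle,\langle x,v_b\rangle)$. Regard $Z$ as a linear map $\zeta$ from $F^{\otimes r}$ to formal series:
$$\zeta|\vec\mu\rangle=\sum_\lambda Z_{\lambda,\vec\mu}|\lambda\rangle .$$
Lemma 1 says that $E_x\zeta=\zeta B_x$, where
$$B_x=-(-1)^{m+n}\sum_{h\ne b}z_h^x\,(E_x^h)^{\mathsf T}.$$

The $B_x$ satisfy (2). For the central term this uses $\sum_{h\neq b}v_h=-v_b$. Hence
$$P_{m,n}\longmapsto a_L^mB_{m,n}\otimes1+a_L^{-m}\,1\otimes E_{-m,-n}$$
makes the *uncompleted* space $F^{\otimes r}\otimes F$ into a $\mathrm{Sk}$-module.

Let $\Omega=|\emptyset,\dots,\emptyset\rangle\in F^{\otimes r}$. By (4), the map $\zeta\otimes1$ is a module map, and it sends $\Omega\otimes|\emptyset\rangle$ to $\Psi_X$. Define
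$$I_X=\operatorname{Ann}\big(\Omega\otimes|\emptyset\rangle\big).$$
Then $I_X\Psi_X=0$.

### The ideal is nonzero

Write each leg direction as $v_h=\alpha_h v_b^++\alpha'_hv_b$. Put
$$c=\max_h\big(|\alpha_h|+|\alpha'_h|\big),\qquad R=14rc .$$
Consider the ordered words with distinct letters from $\{1,\dots,R\}^2$. They give $2^{R^2}$ linearly independent elements $P_{\mathbf x}$.

Each letter has $n>0$, so $E_{-m,-n}|\emptyset\rangle=0$. Each $B_x$ changes the total number of boxes by at most $cR$. So all the vectors $P_{\mathbf x}(\Omega\otimes|\emptyset\rangle)$ lie in the span of the $|\vec\mu\rangle\otimes|\emptyset\rangle$ with at most $N=cR^3$ boxes.

For every $s>0$, the dimension of this span is at most
$$e^{Ns}\prod_{k\ge1}(1-e^{-ks})^{-r}\le\exp\Big(Ns+\frac{r\pi^2}{6s}\Big).$$
The minimum over $s$ is
$$\exp\big(\pi\sqrt{2rN/3}\big)=\exp\big(\pi R^2/\sqrt{21}\big).$$
This is less than $2^{R^2}$, because $\pi/\sqrt{21}<0.69<\log2$. So a nonzero combination of these $P_{\mathbf x}$ lies in $I_X$.

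### Recovering (1)

Let $v_1=v_b,v_2,v_3$ be the directions at the vertex of $b$, in counterclockwise order. Write $\square_h\in F^{\otimes r}$ for a single box in slot $h$.

For $\mathbb C^3$,
$$B_{1,0}\Omega=-\square_3,\qquad B_{0,1}\Omega=\Omega/\{1\}+\square_3 .$$

For the conifold, make the edge along $v_3$ bounded, and add legs $v_4=-v_1$ and $v_5=-v_2$. Then
$$B_{1,0}\Omega=Q^{-1}\Big(\frac{\Omega}{\{1\}}+\square_5\Big),\quad B_{0,1}\Omega=\frac{1-Q^{-1}}{\{1\}}\Omega-Q^{-1}\square_4,\quad B_{1,1}\Omega=Q^{-2}(\square_5-\square_4).$$

So $\Omega$ is killed by $1/\{1\}-B_{1,0}-B_{0,1}$ in the first case, and by $1/\{1\}-B_{1,0}-B_{0,1}+QB_{1,1}$ in the second. Multiplying by $a_L$ shows that the operators (1) lie in $I_X$. This proves Theorem A. ∎

## 4. Knots: reduction to $\mathfrak{gl}_M$

Normalize $\Delta=\Delta_K$ by $\Delta(y)=\Delta(y^{-1})$ and $\Delta(1)=1$.

Recall the standard specialization of $H_\lambda(K)\in\mathbb C(q^{1/2})[a^{\pm1}]$ at $a=q^{M/2}$ [AM]. It vanishes if $\lambda$ has more than $M$ rows. Otherwise it is the $U_q(\mathfrak{gl}_M)$ invariant of $K$ colored by $V_\lambda$. Write this invariant as $J_M(l)$, where $l_i=\lambda_i-i+\frac12$ for $1\le i\le M$.

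Define difference operators
$$(D_{m,n}f)(l)=\sum_{i=1}^Mq^{m(l_i-n/2)}f(l-ne_i),\qquad D_{\mathbf x}=D_{x_1}\cdots D_{x_k}.$$

**Theorem 2.** *Suppose $\Delta\neq1$. Let $c_{\mathbf x}\in\mathbb C[q^{\pm1/2},a^{\pm1}]$ be indexed by finitely many ordered words. Suppose that for every $M\geq 1$,*
$$\sum_{\mathbf x}c_{\mathbf x}\big|_{a=q^{M/2}}\,(D_{\mathbf x}J_M)(l)=0\tag{6}$$
*whenever $\lambda_1-\lambda_2,\dots,\lambda_{M-1}-\lambda_M,\lambda_M$ are all sufficiently large. Then every $c_{\mathbf x}$ is zero.*

This is proved in Sections 5 and 6. We first derive its consequences.

*Proof of Theorem B.* Suppose $\sum b_{\mathbf x}P_{\mathbf x}\Psi_K=0$ with the $b_{\mathbf x}$ not all zero. Linear dependence is unaffected by field extension, so we may assume $b_{\mathbf x}\in\mathbb C[q^{\pm1/2},a^{\pm1},a_L^{\pm1}]$. Let $L$ bound $\sum_i|n_i|$ over the words that occur, where $x_i=(m_i,n_i)$.

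Fix $M$ and set $a=q^{M/2}$. Take $\lambda$ with $M$ rows such that $\lambda_i-\lambda_{i+1}>L$ for all $i\le M$. We compute the coefficient of $W_{\lambda,\emptyset}$ in $P_{\mathbf x}\Psi_K$.

By the gap condition, each border strip that occurs lies either within one of the first $M$ rows or entirely below them. Split each partition in the first tensor factor into its first $M$ rows and a remainder $\nu$. Contents in the remainder are shifted by $-M$. The eigenvalue of $E_{m,0}$ splits in the same way: it is $\sum_{i\le M}q^{ml_i}$ plus $q^{-mM}$ times the eigenvalue on $\nu$.

So in this computation $P_{m,n}$ is the sum of two operators acting on separate variables. One is $a_L^mD_{m,n}$, acting on functions of the first $M$ rows. The other acts on the pair $(\nu,\mu)$ by
$$P'_{m,n}=a_L^ma^{-2m}E_{m,n}\otimes1+a_L^{-m}\,1\otimes E_{-m,-n}.$$

In these variables the coefficients of $\Psi_K$ are $J_M(l)\,\delta_{\nu,\emptyset}\,\delta_{\mu,\emptyset}$. The desired coefficient is therefore
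$$\sum_{\mathbf y}a_L^{m(\mathbf y)}\,\langle\emptyset,\emptyset|P'_{\mathbf x\setminus\mathbf y}|\emptyset,\emptyset\rangle\,(D_{\mathbf y}J_M)(l).$$
Here $\mathbf y$ runs over the subwords of $\mathbf x$, indexed by subsets of positions, and $m(\mathbf y)$ is the sum of the first coordinates of its letters. The matrix elements lie in $\mathbb C(q^{1/2})[a^{\pm1},a_L^{\pm1}]$. They are independent of $\lambda$ and depend on $M$ only through $a$.

Subwords of ordered words are ordered. So summing over $\mathbf x$ gives a relation of the shape (6). A longest word with $b_{\mathbf x}\ne0$ has coefficient $a_L^{m(\mathbf x)}b_{\mathbf x}\ne0$ in this relation. Clear denominators in $q^{1/2}$ and extract the coefficient of a suitable power of $a_L$. The result contradicts Theorem 2. ∎

*Proof of Corollary C.* Write $a_L=a$. At $a=q^{M/2}$, the algebra $\mathrm{Sk}$ acts on the $\mathfrak{gl}_M$ skein module of a tubular neighborhood of $K$. This module has a basis of cores $[l]$ colored by irreducible representations. Extend $[l]$ antisymmetrically in $l$. Then
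$$P_{m,n}[l]=a^m\sum_iq^{m(l_i+n/2)}[l+ne_i].$$
For the four generators, this is the Pieri rule and the usual eigenvalue of a meridian. Both sides satisfy the same commutation relations, so it holds for all $(m,n)$.

Suppose $A=\sum b_{\mathbf x}P_{\mathbf x}$ maps to zero in the exterior. After clearing denominators, $A[l]$ evaluates to zero in $S^3$ for all $M$ and $l$. The evaluation of $P_{\mathbf x}[l]$ is
$$a^{m(\mathbf x)}(D_{\bar x_k}\cdots D_{\bar x_1}J_M)(l),\qquad \overline{(m,n)}=(m,-n).$$
These words are ordered for another total order. Theorem 2 holds for every total order, so $A=0$. ∎

## 5. The planar limit

Put $q=e^\hbar$. Let $\mathcal S=\mathbb C[[\hbar,t_0,t_1,\dots]]$ be the ring of all formal sums of monomials, and write $\partial_j=\partial/\partial t_j$. For $\Phi\in\mathcal S$ and $l\in\mathbb C^M$, define $\Phi[l]\in\mathbb C[[\hbar]]$ by substituting
$$t_j=\hbar\sum_{i=1}^Mh_i^j,\qquad h_i=\hbar l_i .$$
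In particular $t_0=\hbar M$.

**Separation.** If $\Phi[l]=0$ on a Zariski dense subset of $\mathbb C^M$ for every $M$, then $\Phi=0$. Indeed, the coefficient of $\hbar^N$ is a polynomial in $M$ and the first $N$ power sums of $l$. These power sums are algebraically independent for each $M\ge N$.

Put
$$\varphi(w)=\log\frac{\sinh(w/2)}{(w/2)\,\Delta(e^w)} .$$
The next lemma is the 't Hooft expansion of the Kontsevich integral.

**Lemma 3.** *There is a series $\mathcal F=\sum_{g\ge0}\hbar^{2g}F_g(t)$, independent of $M$, such that*
$$J_M(l)=\prod_{i<j}\frac{l_i-l_j}{j-i}\cdot\exp\big(\hbar^{-2}\mathcal F[l]\big).\tag{7}$$
*Moreover:*

1. *$F_0$ has no terms of degree less than $2$ in $t$.*
2. *At $t_j=\sum_i\alpha_ih_i^j$, the quadratic part of $F_0$ equals $\frac12\sum_{i,k}\alpha_i\alpha_k\varphi(h_i-h_k)$.*
3. *$\sum_{j\ge1} jt_{j-1}\partial_jF_0=0$, and $F_0$ is invariant under $\iota:t_j\mapsto(-1)^jt_j$.*

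*Proof.* We use the following standard facts about the Kontsevich integral of a zero-framed knot, viewed as a series of unitrivalent diagrams.

* It is the exponential, under disjoint union, of a series of connected diagrams containing no trees. The one-loop part of this series is $\frac12\varphi(w)$, where $w^{2k}$ stands for the wheel with $2k$ legs. This combines the Melvin–Morton–Rozansky theorem [BG] with the wheels theorem [BLT]; see [Oh, §3.9].
* The $\mathfrak{gl}_M$ weight system, weighted by $\hbar^{\deg}$, sends it to a central element whose trace on $V_\lambda$ is the quantum invariant [LM].
* By the Duflo isomorphism, this element acts on $V_\lambda$ by the following scalar. Apply the inverse wheeling map, take the associated invariant polynomial, and evaluate at $\lambda+\rho$ [BGRT].

Inverse wheeling glues all the legs of an exponential of wheels to legs of the given series. By the exponential formula, the result is $\exp Y$, where $Y$ is the sum of the connected gluings. A connected diagram involving an actual gluing has Euler characteristic at most $-2$. So $Y$ also has no trees, and it has the same one-loop part.

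Let $\Gamma$ be a connected diagram in $Y$, with $k$ legs and Euler characteristic $\chi$. Its degree is $k-\chi$. So it contributes $\hbar^{-\chi}$ times its polynomial evaluated at $U=\hbar\operatorname{diag}(\lambda+\rho)$.

Each leg meets a Lie bracket, so this polynomial is invariant under $U\mapsto U+c\cdot\mathrm{Id}$. We may therefore replace $\lambda+\rho$ by $l$. The polynomial is also invariant under $U\mapsto-U^{\mathsf T}$, which preserves the bracket and the trace form.

The $\mathfrak{gl}_M$ weight of $\Gamma$ is a signed sum over its ribbon structures. A boundary component carrying $j$ legs contributes $\operatorname{tr}U^j$. So a structure of genus $g$ with $n$ boundary components contributes
$$\pm\hbar^{2g-2+n}\prod_{s=1}^n\operatorname{tr}U^{j_s}=\pm\hbar^{2g-2}\,t_{j_1}\cdots t_{j_n}.$$
Only finitely many diagrams contribute to each monomial. This defines $\mathcal F$, and the prefactor in (7) is $\dim V_\lambda$.

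For $g=0$ we have $n=2-\chi\ge2$, with equality exactly for one-loop diagrams. The wheel with $2k$ legs gives $\operatorname{tr}(\operatorname{ad}U)^{2k}=\sum_{i,j}(h_i-h_j)^{2k}$. This proves parts 1 and 2. Part 3 follows from the two invariances and separation. ∎

We use (7) to define $J_M(l)$ for all $l\in\mathbb C^M$.

Let $\operatorname{Res}$ denote the coefficient of $w^{-1}$. Define
$$\xi(w)=\sum_{j\ge0}t_jw^{-j-1}+\sum_{j\ge1}jw^{j-1}\partial_jF_0\ \in\ \mathbb C((w))[[t]].$$
This series has no term of degree $0$ in $t$. So for $G\in\mathbb C[[w,u]]$ we can define
$$I(G)=\operatorname{Res}\widehat G(w,\xi(w))\in\mathbb C[[t]],\qquad \widehat G(w,u)=\int_0^uG(w,u')\,du' .$$
Put $I_{m,n}=I(e^{mw-nu})$. Note that $I_{0,0}=t_0$.

The next lemma adapts the familiar contour integral form of Macdonald's difference operators.

**Lemma 4.** *For each $x\ne0$ there is an operator $\mathcal D_x$ on $\mathcal S$, independent of $M$, such that*
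$$\hbar D_x\big(J_M\cdot\Phi[\,\cdot\,]\big)(l)=J_M(l)\,(\mathcal D_x\Phi)[l],\qquad \mathcal D_x\Phi\equiv I_x\Phi\pmod\hbar .$$

*Proof.* Let $x=(m,n)$. If $n=0$, take multiplication by $\sum_jm^jt_j/j!=I_{m,0}$.

If $n\ne0$, put $\delta=n\hbar/2$. Let $\sigma$ be the substitution
$$t_j\mapsto t_j+\hbar\big((w-\delta)^j-(w+\delta)^j\big).$$
It is well defined because it is homogeneous when $w$ and $\hbar$ have weight $1$ and $t_j$ has weight $j+1$. Working in $\mathbb C((w))[[\hbar,t]]$, set
$$\Pi=\exp\Big(-\sum_j\frac{t_j}{\hbar}\int_{w-\delta}^{w+\delta}\frac{dv}{v^{j+1}}\Big),\qquad \mathcal D_x\Phi=-\frac1n\operatorname{Res}\Big(\Pi\cdot e^{mw}\,e^{(\sigma\mathcal F-\mathcal F)/\hbar^2}\,\sigma\Phi\Big).$$
Modulo $\hbar$ we have $\Pi\, e^{(\sigma\mathcal F-\mathcal F)/\hbar^2}\equiv e^{-n\xi}$ and $\sigma\Phi\equiv\Phi$. Since $\operatorname{Res}e^{mw}=0$, this gives the congruence.

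For $l$ with distinct entries, partial fractions give
$$\Pi[l]=\prod_i\frac{w-\delta-h_i}{w+\delta-h_i}=1-\sum_i\frac{n\hbar}{w-(h_i-\delta)}\prod_{j\ne i}\frac{l_i-n-l_j}{l_i-l_j}.$$
The other factors in $\mathcal D_x\Phi$ are power series in $w$, so taking the residue evaluates them at $w=h_i-\delta$. There $e^{mw}=q^{m(l_i-n/2)}$, and $\sigma$ replaces $l$ by $l-ne_i$.

Comparing with (7) proves the identity for such $l$. Each coefficient of $\hbar$ is polynomial in $l$, so the identity holds for all $l$. ∎

The main step is the following statement, proved in Section 6.

**Proposition 5.** *If $\Delta\ne1$, then no nonzero formal power series in finitely many variables vanishes on distinct members of the family $(I_x)_{x\in\mathbb Z^2}$.*

*Proof of Theorem 2.* Suppose the $c_{\mathbf x}$ are not all zero. Let $k$ bound the lengths $|\mathbf x|$, and put
$$b_{\mathbf x}=\hbar^{k-|\mathbf x|}\,c_{\mathbf x}\big|_{q^{1/2}=e^{\hbar/2},\ a=e^{t_0/2}}\in\mathbb C[[\hbar,t_0]].$$
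These series are not all zero. The points $l$ allowed in (6) are Zariski dense. So Lemma 4 and separation give
$$\sum_{\mathbf x}b_{\mathbf x}\,\mathcal D_{x_1}\cdots\mathcal D_{x_{|\mathbf x|}}(1)=0 .$$
Divide by the largest power of $\hbar$ that divides all the $b_{\mathbf x}$, and set $\hbar=0$. We obtain
$$\sum_{\mathbf x}\bar b_{\mathbf x}(I_{0,0})\prod_iI_{x_i}=0,$$
with the $\bar b_{\mathbf x}$ not all zero. Distinct ordered words give distinct monomials in the $I_x$, $x\neq0$. This contradicts Proposition 5. ∎

## 6. Proof of Proposition 5

### 6.1. A linear criterion

Give every $t_j$ degree $1$. Let $\mathcal R_d$ be the space of all formal sums of monomials of degree $d$. Put $\mathcal R=\bigoplus_d\mathcal R_d$ and $\mathcal R_+=\bigoplus_{d>0}\mathcal R_d$.

The ideal $\mathcal R_+^2$ consists of the *finite* sums of products of two elements of $\mathcal R_+$. Set
$$\mathfrak d=\prod_d\big(\mathcal R_+^2\cap\mathcal R_d\big)\subset\mathbb C[[t]].$$

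We use a theorem of Erman, Sam and Snowden [ESS, Theorems 1.1 and 1.2]. It says that $\mathcal R$ is the polynomial ring on any set $\mathcal E$ of homogeneous elements lifting a basis of $\mathcal R_+/\mathcal R_+^2$.

**Lemma 6.** *Suppose $f_1,\dots,f_k\in\mathbb C[[t]]$ have zero constant term and are linearly independent modulo $\mathfrak d$. Then they satisfy no nonzero power series relation.*

*Proof.* Modulo $\mathfrak d$, each $f_i$ is a formal linear combination of elements of $\mathcal E$. Choose $e_1,\dots,e_k\in\mathcal E$ for which the $k\times k$ matrix of coefficients is invertible.

Setting the other generators to zero is a graded homomorphism, so it extends to a map $\mathbb C[[t]]\to\mathbb C[[e_1,\dots,e_k]]$. The images of the $f_i$ have invertible Jacobian at the origin. They are therefore formal coordinates. ∎

Define
$$\mathcal N=\{G\in\mathbb C[e^{\pm w}][[u]]:\ I(G)\in\mathfrak d\}.$$
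By Lemma 6, it suffices to prove
$$\mathcal N\cap\mathbb C[e^{\pm w},e^{\pm u}]=0.\tag{8}$$

### 6.2. $\mathcal N$ is a Lie algebra

Put $\{G,H\}=G_uH_w-G_wH_u$ and $G^*(w,u)=G(-w,-u)$.

**Lemma 7.** *The space $\mathcal N$ contains $u$. It is closed under $G\mapsto G^*$ and under the bracket.*

*Proof.* By Lemma 3(3),
$$I(u)=\tfrac12\operatorname{Res}\xi^2=\sum_j jt_{j-1}\partial_jF_0=0.$$
The same lemma gives $\iota\xi(w)=-\xi(-w)$. Hence $I(G^*)=\iota I(G)$, and $\iota$ preserves $\mathfrak d$.

For the bracket, write $g=G(w,\xi(w))=\sum g_jw^j$ and $h=H(w,\xi(w))=\sum h_jw^j$. Define
$$X_G=\sum_{j\ge1}jg_{-j}\partial_j .$$
A given monomial in $t$ occurs in only finitely many $g_{-j}$. So $X_G$ is a well-defined derivation, and all sums below are finite on each monomial.

For $j\geq1$, the series $g_{-j}$ has no constant term. So $X_G$ is a sum of homogeneous derivations of $\mathcal R$ of degrees $0,1,2,\dots$. Each of these preserves $\mathcal R_+$, and hence $\mathcal R_+^2$. Thus $X_G\mathfrak d\subset\mathfrak d$.

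By the chain rule,
$$\partial_jI(H)=\operatorname{Res}(h\,\partial_j\xi)=h_j+\sum_{k\ge1}kh_{-k}\,\partial_j\partial_kF_0 .$$
The second derivatives are symmetric in $j$ and $k$, so
$$X_GI(H)-X_HI(G)=\sum_{j\ge1}j(g_{-j}h_j-h_{-j}g_j)=\operatorname{Res}\Big(g\,\frac{dh}{dw}\Big).$$

The one-form $G\,dH-\widehat{\{G,H\}}\,dw$ is closed, hence exact over $\mathbb C[[w,u]]$. So its pullback along $u=\xi(w)$ has zero residue. Therefore
$$I(\{G,H\})=X_GI(H)-X_HI(G).$$
The right side lies in $\mathfrak d$ when $G,H\in\mathcal N$. ∎

### 6.3. The roots of the Alexander polynomial

This is the only place where $\Delta\ne1$ is used.

**Lemma 8.** *If $\Delta\neq1$, then every nonzero $G\in\mathcal N$ vanishes to order exactly $1$ in $u$.*

*Proof.* Write $G=c(w)u^d+O(u^{d+1})$ with $0\ne c\in\mathbb C[e^{\pm w}]$. Let $\xi_1$ be the part of $\xi$ that is linear in $t$. The component of $I(G)$ of degree $d+1$ shows that
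$$f:=\operatorname{Res}\big(c\,\xi_1^{d+1}\big)\in\mathcal R_+^2 .$$
If $d=0$, then $f=\sum_jc^{(j)}(0)t_j/j!$ is a nonzero linear form, which is impossible. Assume from now on that $d\ge2$.

*Step 1: polarization.* Put
$$\omega(w)=\frac1w+\varphi'(w)=\frac{d}{dw}\log\frac{\sinh(w/2)}{\Delta(e^w)},\qquad \Sigma=\{1\}\cup\{y\in\mathbb C^*:\Delta(y)=0\}.$$
The function $\omega$ is meromorphic on $\mathbb C$. It has poles exactly where $e^w\in\Sigma$, and they are simple. Its residue at $0$ is $1$. By Lemma 3(2), the coefficient of $t_j$ in $\xi_1$ is the coefficient of $h^j$ in $\omega(w-h)$.

Let $\mathsf f$ be the symmetric $(d+1)$-linear form associated with $f$. It is defined on finitely supported sequences, with standard basis $\epsilon_j$. For small distinct complex numbers $h_s$, integration over a fixed small circle gives
$$\sum_{j_0,\dots,j_d}\mathsf f(\epsilon_{j_0},\dots,\epsilon_{j_d})\prod_sh_s^{j_s}=\frac1{2\pi i}\oint c(w)\prod_{s=0}^d\omega(w-h_s)\,dw=S(h_0,\dots,h_d),$$
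where
$$S(h_0,\dots,h_d)=\sum_{s=0}^dc(h_s)\prod_{s'\ne s}\omega(h_s-h_{s'}).\tag{9}$$

Call a multilinear form *split* if it is a product of two multilinear forms in complementary nonempty sets of its arguments. Since $f\in\mathcal R_+^2$, the form $\mathsf f$ is a sum of finitely many split forms, say $r$ of them. Fix $N>r$.

*Step 2: a closed condition.* We use the geometric rank of [KMZ]. For a $(d+1)$-linear form $\mathsf T$ on $\mathbb C^N$, put
$$V(\mathsf T)=\{(v_1,\dots,v_d)\in\mathbb C^{Nd}:\ \mathsf T(\,\cdot\,,v_1,\dots,v_d)=0\}.$$
Let $\mathcal V$ be the set of $\mathsf T$ with $\dim V(\mathsf T)\ge Nd-r$. It has three properties.

* It is invariant under scaling and Zariski closed. Indeed, $V(\mathsf T)$ is a cone, and its dimension at $0$ is upper semicontinuous in $\mathsf T$.
* It contains every sum of $r$ split forms. For such a sum, $V(\mathsf T)$ contains the common zeros of the $r$ factors that do not involve the first argument.
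* It contains no diagonal tensor whose diagonal entries are all nonzero. For such a tensor, $V(\mathsf T)$ is defined by $\prod_{s=1}^dv_{s,i}=0$ for $i=1,\dots,N$, and so has codimension $N$.

Given complex numbers $\mathbf h=(h_{s,i})$, with $0\le s\le d$ and $1\le i\le N$, define a tensor by
$$\mathsf T(\mathbf h)_{i_0,\dots,i_d}=S(h_{0,i_0},\dots,h_{d,i_d}).$$
For small $\mathbf h$, truncate the Taylor series in Step 1 in each variable. This exhibits $\mathsf T(\mathbf h)$ as a limit of pullbacks of $\mathsf f$ along linear maps, one in each argument. So $\mathsf T(\mathbf h)\in\mathcal V$.

By analytic continuation of the polynomial equations of $\mathcal V$, we have $\mathsf T(\mathbf h)\in\mathcal V$ whenever all the values of $\omega$ involved are finite.

*Step 3: degeneration to a diagonal tensor.* The finite set $\Sigma$ is closed under inversion, and we claim that it is not a group. Otherwise it would consist of all $k$-th roots of unity, where $k\ge2$ because $\Delta\neq1$. Then $1+y+\dots+y^{k-1}$ would divide $\Delta$ in $\mathbb Z[y^{\pm1}]$. So $k$ would divide $\Delta(1)=1$, which is impossible.

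We can therefore choose $\eta_1,\eta_2$ with $e^{\eta_1},e^{\eta_2}\in\Sigma$ and $e^{\pm(\eta_1-\eta_2)}\notin\Sigma$. Set $\eta_0=0$, and set $\eta_s=\eta_2$ for $s>2$. Choose $b_1,\dots,b_N\in\mathbb C$ such that $c(b_i)\ne0$, and such that no $b_i-b_j+\eta_s-\eta_{s'}$ with $i\ne j$ is a pole of $\omega$. Put
$$h_{s,i}=b_i+\eta_s+s\varepsilon .$$

As $\varepsilon\to0$, each factor $\omega(h_{s,i_s}-h_{s',i_{s'}})$ is $O(1/\varepsilon)$. It is bounded unless $i_s=i_{s'}$ and $e^{\eta_s-\eta_{s'}}\in\Sigma$.

A term of (9) contributes to $\lim\varepsilon^d\,\mathsf T(\mathbf h)$ only if all its $d$ factors are unbounded. This forces $i_0=\dots=i_d$. It also forces $s=0$: the term $s=1$ has the bounded factor $s'=2$, and each term $s\ge2$ has the bounded factor $s'=1$.

The limit is therefore a diagonal tensor, with entries
$$c(b_i)\prod_{s=1}^d\frac{\operatorname{res}_{w=-\eta_s}\omega}{-s}\ne0 .$$
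It lies in $\mathcal V$, because $\mathcal V$ is closed and invariant under scaling. This contradicts the third property of $\mathcal V$. Hence $d=1$. ∎

### 6.4. Proof of (8)

First we show that
$$\mathcal N\cap\mathbb C[e^{\pm u}]=0.\tag{10}$$
Let $g(u)$ lie in this intersection. By Lemma 7, we have $g-g'(0)u\in\mathcal N$. This series has no linear term, so it is zero by Lemma 8. Thus $g$ is both periodic and a multiple of $u$, and so $g=0$.

Now let $\sum_me^{mw}g_m(u)\in\mathcal N$ be a finite sum with $g_m\in\mathbb C[e^{\pm u}]$. The space $\mathcal N$ is stable under $\{u,\cdot\}=\partial/\partial w$. So each summand $G=e^{mw}g_m(u)$ lies in $\mathcal N$. By (10), we have $g_0=0$.

For $m\ne0$, Lemma 7 gives
$$\{G,G^*\}=-m\,\frac{d}{du}\big(g_m(u)g_m(-u)\big)\in\mathcal N\cap\mathbb C[e^{\pm u}].$$
By (10), the product $g_m(u)g_m(-u)$ is constant. Lemma 8 gives $g_m(0)=0$, so this constant is zero. Hence $g_m=0$.

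This proves (8), and with it Proposition 5, Theorem 2, Theorem B and Corollary C. ∎
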